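\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{\mathbb Z}
\def\N{\mathcal N}
\def\Ch{\operatorname{Ch}}
\def\tr{\operatorname{trace}}

\begin{document}

\title{Essential surfaces in hyperbolic knot exteriors detected in prescribed characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sets of characteristics in which a closed connected essential surface in a knot exterior can be detected by ideal points of the $SL_2$-character variety. They are the finite sets of primes and their complements, and all of them occur for hyperbolic knots. In particular, for each prime $p$ some hyperbolic knot exterior contains an essential surface which is detected in characteristic $p$ and in no other.

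\medskip
\noindent\emph{AMS classification:} Primary 57K31; Secondary 57K10; 20C99; 20E08.

\medskip
\noindent\emph{Keywords:} Character varieties, positive characteristic, essential surfaces, hyperbolic knots, bending.
\end{abstract}

\section{Introduction}

Culler and Shalen \cite{CS} associated essential surfaces in a $3$-manifold to the ideal points of curves in its $SL_2(\mathbb C)$-character variety. Their construction misses some surfaces. Examples in closed manifolds can be found in \cite{SZ}, and Casella, Katerba and Tillmann \cite{CKT} found three hyperbolic knots whose exteriors contain closed essential surfaces, none of which is detected. One remedy is to replace $SL_2$ by $SL_n$ \cite{FKN}. Another is to change the characteristic of the field.

The second possibility was the starting point of the work of Paoluzzi and Porti on Montesinos knots \cite{PP1}. They asked for essential surfaces that are detected by curves in some characteristic $p$ but not in characteristic $0$, and expected examples to be very difficult to find. In \cite{PP1,PP2,PP3} they showed that the character varieties of knots and orbifolds can indeed change at special primes.

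Garden and Tillmann \cite{GT} then developed Culler-Shalen theory over every algebraically closed field. They exhibited a closed hyperbolic manifold with a surface detected only in characteristic $2$, and another in which no surface is ever detected. Together with Martin \cite{GMT}, they obtained infinite families of closed graph manifolds with the same two properties. As far as we know, no example of a surface detected only in positive characteristic has been given for an odd prime, nor for a knot.

We answer the question for all primes, and for hyperbolic knots. By a \emph{characteristic} we mean $0$ or a prime. For a connected essential surface $\Sigma$, let $\Ch(\Sigma)$ be the set of characteristics in which it is detected (Definition~\ref{def:detected}).

\begin{Theorem}\label{thm:main}
For a set $\mathcal S$ of characteristics the following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal S=\Ch(\Sigma)$ for a closed connected essential surface $\Sigma$ in the exterior of a knot in $S^3$.
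\item[(ii)] The same holds with the knot hyperbolic.
\item[(iii)] Either $\mathcal S$ or its complement is a finite set of primes.
\end{itemize}
\end{Theorem}

Thus every prime $p$ is the only characteristic to detect some surface. There are also surfaces detected in every characteristic except $p$, and surfaces that are never detected. Dehn filling gives the same range of behaviour in closed manifolds.

\begin{Theorem}\label{thm:closed}
Let $\mathcal S$ be a finite set of primes or the complement of one. There is a closed hyperbolic $3$-manifold containing a connected essential surface $\Sigma$ with $\Ch(\Sigma)=\mathcal S$.
\end{Theorem}

The main difficulty is to show that a surface is \emph{not} detected, since the character variety of a complicated hyperbolic knot cannot be computed. We get around this as follows. Our surface bounds a handlebody containing the knot. The handlebody consists of a thickened Seifert surface $P$ and a solid torus, joined by a $1$-handle. We prove that, at any ideal point detecting the surface, the limiting representation of the exterior of the handlebody kills the meridian of the $1$-handle. The $1$-handle can therefore be knotted at will, which makes the knot hyperbolic by a theorem of Myers \cite{Myers}, while the limiting representation still factors through the group of a fixed link. This is in the spirit of Riley's commuting trick as used in \cite{PP1}, but it applies to \emph{all} the relevant ideal points.

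The limiting representation is also reducible on $\pi_1(P)$. By adding tubes to $P$ we force it to yield a non-trivial projective representation of a group that has such representations only in the characteristics belonging to $\mathcal S$. In those characteristics the surface is detected by a curve obtained by bending. The use of limiting representations to obstruct detection goes back to \cite{SZ,Tillmann}.

In Section~\ref{s:characters} we recall how surfaces are detected and prove that (i) implies (iii). Section~\ref{s:knots} introduces a family of hyperbolic knots, and in Section~\ref{s:choice} we select the member of the family that corresponds to $\mathcal S$. The inclusion $\mathcal S\subset\Ch(\Sigma)$ is proved in Section~\ref{s:bending} and the opposite one in Section~\ref{s:bound}. Section~\ref{s:closed} contains the proof of Theorem~\ref{thm:closed} and some comments.

\section{Character varieties and detected surfaces}\label{s:characters}

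Let $M$ be a compact orientable irreducible $3$-manifold and $k$ an algebraically closed field. The characters of representations $\pi_1(M)\to SL_2(k)$ form an affine algebraic set $X(M)_k$, with trace functions as coordinates \cite{CS,GT}.

Let $F$ be a field with a discrete valuation, with valuation ring $O$ and uniformiser $\varpi$. The group $SL_2(F)$ acts on the tree whose vertices are the homothety classes of $O$-lattices in $F^2$. A subgroup generated by $g_1,\dots,g_j$ fixes a vertex if and only if the traces of the $g_i$ and of the products $g_ig_{i'}$ belong to $O$. In that case all its traces do \cite{Serre}.

An ideal point of a curve in $X(M)_k$ determines a discrete valuation on a finite extension $F$ of the function field of the curve. It also determines a tautological representation $\pi_1(M)\to SL_2(F)$, whose traces are the trace functions of the curve and which fixes no vertex. A surface is \emph{dual} to the resulting action if its lift to the universal cover $\widetilde M$ is the preimage of the midpoints of the edges under an equivariant map from $\widetilde M$ to the tree, transverse to these midpoints. As usual \cite{GT,GMT}, we do not distinguish between a surface and a union of parallel copies of it.

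\begin{Definition}\label{def:detected}
A connected essential surface $\Sigma\subset M$ is \emph{detected over $k$} if a union of parallel copies of $\Sigma$ is dual to the action associated to an ideal point of some curve in $X(M)_k$.
\end{Definition}

From now on $\Sigma$ is closed and separates $M$ into two pieces $A$ and $B$. Every closed connected surface in a knot exterior separates.

\begin{Definition}
A representation $\pi_1(M)\to SL_2(F)$ over a discretely valued field \emph{splits along $\Sigma$} if each of $\pi_1(A)$ and $\pi_1(B)$ fixes a vertex of the tree, but $\pi_1(M)$ does not.
\end{Definition}

The next lemma is well known, cf.~\cite{SZ,Tillmann}.

\begin{Lemma}\label{l:criterion}
The surface $\Sigma$ is detected over $k$ if and only if some representation $\pi_1(M)\to SL_2(F)$ splits along $\Sigma$, where $F$ is a finite extension of $k(x)$ and the valuation is trivial on $k$.
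\end{Lemma}

\begin{proof}
The group of each complementary region of a dual surface fixes a vertex. So if $\Sigma$ is detected, the tautological representation splits along $\Sigma$.

Conversely, view $F$ as the function field of a smooth projective curve and the valuation as a point on it. The character of the representation is a rational map from this curve to $X(M)_k$ with a pole at that point. Its image is thus dense in a curve, and the point is sent to an ideal point at which the traces of $\pi_1(A)$ and $\pi_1(B)$ are finite. In the tree of the ideal point these groups fix distinct vertices $v$ and $w$, and $\pi_1(\Sigma)$ fixes the segment $[v,w]$. Send the lifts of $A$ and $B$ to the translates of $v$ and $w$, and the lifts of a collar of $\Sigma$ to the translates of $[v,w]$. The dual surface of this map consists of parallel copies of $\Sigma$.
\end{proof}

A statement similar to the following is proved for boundary slopes in \cite{GT}.

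\begin{Proposition}\label{p:constraint}
Whether $\Sigma$ is detected over $k$ depends only on the characteristic of $k$. Either the resulting set $\Ch(\Sigma)$ or its complement is a finite set of primes.
\end{Proposition}

\begin{proof}
Splitting along $\Sigma$ means that the traces in one finite list are all integral, while those in another finite list are not all integral. The existence of a representation with this property is a first order sentence $\Phi$ in the language of valued fields. Give $\overline{k(x)}$ a valuation extending the $x$-adic one. By Lemma~\ref{l:criterion}, $\Sigma$ is detected over $k$ if and only if $\Phi$ holds in this field.

The theory of algebraically closed, non-trivially valued fields is complete once the characteristics of the field and of its residue field are fixed \cite{Robinson}. This proves the first assertion. By compactness, whichever of $\Phi$ and its negation holds in characteristic $(0,0)$ also holds in characteristic $(p,p)$ for almost all $p$.
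\end{proof}

\section{Knots on the boundary of a handlebody}\label{s:knots}

We write $[g,h]=ghg^{-1}h^{-1}$, and $\N(\cdot)$ denotes a regular neighbourhood.

\subsection{A curve on the surface of genus two}\label{ss:curve}

Take a sphere with four holes and standard boundary loops satisfying $y_1y_2y_3y_4=1$. Glue the first hole to the third and the second to the fourth, so as to obtain a closed orientable surface $\Sigma_0$ of genus two. Its fundamental group is
$$
\Pi=\langle a,b,r,s\mid a\cdot b\cdot sa^{-1}s^{-1}\cdot rb^{-1}r^{-1}\rangle ,
$$
where the four factors of the relator are $y_1,\dots,y_4$. We also write $a$ for the simple closed curve coming from the first and third holes.

The loops $ab=y_1y_2$ and $z=y_2y_3=bsa^{-1}s^{-1}$ are represented by simple closed curves in the holed sphere. The complement of the curve $ab$ in $\Sigma_0$ is connected and carries the subgroup $\langle a,b,s^{-1}r\rangle$. The loop $r$ crosses this curve once and misses the curve $a$. The Dehn twist along $z$ induces the automorphism
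$$
\phi:(a,b,r,s)\longmapsto(a,\ zbz^{-1},\ rz^{-1},\ zs).
$$
Put
$$
\gamma=\phi(ab)=azbz^{-1},\qquad
\lambda=\phi(s^{-1}r)=s^{-1}z^{-1}rz^{-1},\qquad
q=\phi(r)=rz^{-1}.
$$
Then $\gamma$ is a simple closed curve disjoint from $a$. Its complement $Y_0=\Sigma_0\setminus\N(\gamma)$ carries the subgroup $\langle a,\gamma,\lambda\rangle$. The loop $q$ crosses $\gamma$ once and misses the curve $a$, and $\Pi=\langle a,\gamma,\lambda,q\rangle$. The relation of $\Pi$ can be written $r^{-1}(ab)r=b(s^{-1}r)^{-1}a(s^{-1}r)$, and applying $\phi$ gives
\begin{equation}\label{e:relation}
q^{-1}\gamma q=a^{-1}\gamma\,\lambda^{-1}a\lambda .
\end{equation}

We need a second system of generators. Let
\begin{equation}\label{e:second}
m=a^{-1}s^{-1}r,\qquad n=s^{-1}m^{-1},\qquad u=m\,ab\,m^{-1}.
\end{equation}
The elements $a,m,n,u$ generate $\Pi$, and $[n,u][m,a]$ is the conjugate of the relator by $s^{-1}$. Since $\Pi$ is Hopfian, the Dehn-Nielsen-Baer theorem shows that they form a standard system of generators. We can therefore identify $\Sigma_0$ with the boundary of a handlebody $H_0$ made of two solid tori joined by a $1$-handle, in such a way that $(m,a)$ and $(n,u)$ are meridian-longitude pairs of the solid tori. The meridian of the $1$-handle is
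$$\delta=[m,a].$$
In $H_1(\Sigma_0)$ we have
\begin{equation}\label{e:homology}
[m]=[\lambda]+2[\gamma]-5[a].
\end{equation}

Denote by $g\mapsto g_H$ the homomorphism $\Pi\to\pi_1(H_0)$, which kills $m$ and $n$. Then $s_H=1$ and $r_H=a_H$. The group $\pi_1(H_0)$ is free on $\alpha=a_H$ and $\beta=b_H$, and $z_H=\beta\alpha^{-1}$. Hence
\begin{equation}\label{e:words}
\gamma_H=\alpha\beta\alpha^{-1}\beta\alpha\beta^{-1},\qquad
\lambda_H=\alpha\beta^{-1}\alpha^2\beta^{-1},\qquad
q_H=\alpha^2\beta^{-1}.
\end{equation}
The relation $\gamma_H=1$ is the braid relation between $\alpha$ and $\beta^{-1}$, so it defines the group of the trefoil knot.

\subsection{The knots}\label{ss:knots}

The construction depends on three objects:
\begin{itemize}
\item a two-component link $L=C\cup V$ in $S^3$;
\item a connected Seifert surface $P$ for $C$, of positive genus and disjoint from $V$;
\item an arc $e$ from $\partial\N(C)$ to $\partial\N(V)$ in the exterior of $P\cup V$.
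\end{itemize}
Identify $H_0$ with $\N(C)\cup\N(e)\cup\N(V)$, so that $(m,a)$ and $(n,u)$ are a meridian and a preferred longitude of $C$ and of $V$ respectively. The part of $P$ outside $\N(C)$ is still called $P$, and its boundary is the curve $a$. Attaching $P\times I$ along $\N(a)$ gives a handlebody
$$H=H_0\cup(P\times I),\qquad \pi_1(H)=\pi_1(P)*\langle\beta\rangle .$$

\begin{Definition}
We set $\Sigma=\partial H$. The knot $K$ is obtained by pushing $\gamma$ slightly into the interior of $H_0$, and $M$ is its exterior.
\end{Definition}

The surface $\Sigma$ is connected and has genus at least three. It cuts $M$ into $A=H\setminus\N(K)$ and the exterior $B$ of $H$. Likewise $\Sigma_0$ cuts $M$ into $A_0=H_0\setminus\N(K)$ and the exterior $B_0$ of $H_0$. We have
$$A=A_0\cup(P\times I),\qquad B_0=B\cup(P\times I).$$
The surface $\Sigma$ consists of $\Sigma_0\setminus\N(a)$ and two copies of $P$. Thus $\pi_1(\Sigma)$ contains $a$, $\gamma$, $q$ and a copy of $\pi_1(P)$ in which $a$ is a product of commutators. The group $\pi_1(B_0)$ is generated by $\pi_1(B)$ and a loop crossing $P$ once. In particular it is generated by $\pi_1(B)$ and $\Pi$.

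The manifold $A_0$ is the union of a collar of $\Sigma_0$ and a copy of $H_0$, glued along $Y_0$. So $\pi_1(A_0)$ is generated by $\Pi$ and $\langle\alpha,\beta\rangle$, subject to the relations
\begin{equation}\label{e:A0}
a=\alpha,\qquad\gamma=\gamma_H,\qquad\lambda=\lambda_H .
\end{equation}
The element
$$\mu=q\,q_H^{-1}$$
is a meridian of $K$. It commutes with $\gamma$, as can also be read from \eqref{e:relation} and \eqref{e:A0}.

In the same way, $A$ is the union of a collar of $\Sigma$ and a copy of $H$, glued along $Y=\Sigma\setminus\N(\gamma)$. The group $\pi_1(\Sigma)$ is generated by $\pi_1(Y)$ and $q$. It surjects onto $\pi_1(H)$, because $H$ is a handlebody. Therefore $\pi_1(H)$ is generated by $\pi_1(Y)$ and $q_H=\mu^{-1}q$, and
\begin{equation}\label{e:generation}
\pi_1(A)=\langle\pi_1(\Sigma),\mu\rangle .
\end{equation}

\begin{Lemma}\label{l:incompressible}
The surface $Y$ is incompressible in $H$, and $\Sigma$ is incompressible in $A$.
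\end{Lemma}

\begin{proof}
If $Y_0$ were compressible in $H_0$, then $\gamma_H$ would be conjugate into a cyclic free factor of $\pi_1(H_0)$. The trefoil group would then be of the form $\Z*(\Z/j\Z)$. This is impossible, since it is non-abelian and has non-trivial centre. So $\pi_1(Y_0)$ injects into $\pi_1(H_0)$, and consequently
$$\pi_1(Y_0)*_{\langle a\rangle}\pi_1(P)\longrightarrow
\pi_1(H_0)*_{\langle a\rangle}\pi_1(P)=\pi_1(H)$$
is injective.

Give $Y_0$ and $P$ hyperbolic metrics with geodesic boundary, in which $a$ is a geodesic of the same length. The complex $Y_0\cup_aP$ is non-positively curved and has three sheets along $a$. The natural map $Y\to Y_0\cup_aP$ covers two different sheets near each copy of $a$, so it is locally an isometric embedding. It is thus $\pi_1$-injective \cite[II.4.14]{BH}. This proves the first assertion. The second follows, because $\pi_1(A)$ is the amalgamated product of $\pi_1(\Sigma)$ and $\pi_1(H)$ over $\pi_1(Y)$.
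\end{proof}

A compact orientable $3$-manifold is called \emph{simple} if it is irreducible, its boundary is incompressible, and each properly embedded incompressible annulus or torus in it is boundary parallel. The following is a special case of \cite[Theorem 1.1]{Myers}.

\begin{Theorem}[Myers]\label{thm:Myers}
Let $E$ be a compact connected orientable $3$-manifold with no sphere in its boundary. Every properly embedded arc in $E$ is homotopic, relative to its endpoints, to an arc whose exterior is simple.
\end{Theorem}

Applying it to the exterior of $P\cup V$, we can make $B$ simple without changing the homotopy class of $e$.

\begin{Proposition}\label{p:hyperbolic}
If $B$ is simple, then $\Sigma$ is essential in $M$ and $K$ is hyperbolic.
\end{Proposition}

\begin{proof}
The surface $\Sigma$ is incompressible on both sides and is not a torus, so it is essential. In particular $K$ is neither trivial nor a torus knot. By Thurston's theorem \cite{Thurston}, it remains to prove that every incompressible torus $T\subset M$ is boundary parallel.

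Since $B$ is simple, $T$ can be isotoped into $A$. Make $T\cap Y$ minimal. It is not empty, because neither $H$ nor $\Sigma\times I$ contains an incompressible torus. So $Y$ cuts $T$ into incompressible annuli.

Each annulus in the collar $\Sigma\times I$ is parallel to an annulus of $\Sigma$, which contains $\N(\gamma)$ by minimality. All the curves of $T\cap Y$ are therefore parallel to $\gamma$. Each annulus in $H$ now cobounds a solid torus with an annulus of $\Sigma$. The exponent sum of $\beta$ in $\gamma_H$ is $1$, so $\gamma_H$ is not a proper power in $\pi_1(H)$ and the two annuli are parallel. Again by minimality, the annulus of $\Sigma$ contains $\N(\gamma)$.

On each side of $Y$ the annuli of $T$ are thus nested around $\N(\gamma)$. The two innermost ones have the same boundary, and together they form a torus parallel to $\partial M$. As $T$ is connected, it is this torus.
\end{proof}

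Let $\Gamma=\pi_1(S^3\setminus L)$. It is the quotient of $\pi_1(B_0)$ by the normal closure of $\delta$. We denote by
$$\Delta\subset\Gamma$$
the image of $\pi_1(\Sigma_0\cup P)$, that is, the subgroup generated by the images of $\Pi$ and $\pi_1(P)$. The homomorphism $\Pi\to\Gamma$ and the subgroup $\Delta$ depend on $e$ only through its homotopy class.

\section{Choosing the link and the Seifert surface}\label{s:choice}

We use the notation
$$
U(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad
U'(y)=\begin{pmatrix}1&0\\y&1\end{pmatrix},\qquad
D(\theta)=\begin{pmatrix}\theta&0\\0&\theta^{-1}\end{pmatrix},
$$
and we always write $t=\theta^2$.

\subsection{The Whitehead link}

Let $C\cup V_0$ be the Whitehead link and $\Gamma_0$ its group. Let $P_0$ be the usual Seifert surface of genus one for $C$ in the complement of $V_0$. Fix an arc $e_0$ as in Subsection~\ref{ss:knots}. It determines peripheral pairs $(m,a)$ and $(n,u_0)$ in $\Gamma_0$. The next lemma is the classical computation of the Kojima-Yamasaki function \cite{KY} of this link.

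\begin{Lemma}\label{l:Whitehead}
There is a sign $\epsilon=\pm1$ with the following property. For every field $k$ and all $\theta\in k^*$, $y\in k$, there is an upper triangular representation of $\Gamma_0$ such that
$$
m\mapsto-U(y),\quad a\mapsto U\big(\epsilon(t-2+t^{-1})y\big),\quad
n\mapsto D(\theta),\quad u_0\mapsto I .
$$
\end{Lemma}

\begin{proof}
The infinite cyclic cover of $S^3\setminus V_0$ is $\mathbb R^3$. In it $C$ lifts to an infinite chain of circles $C_i$. Consecutive circles have linking number $\epsilon$, and the other pairs are unlinked. The first homology $\mathcal H$ of the complement of the chain is the free $\Z[t^{\pm1}]$-module generated by $m$, where $t$ acts as conjugation by $n$.

The coefficients of $a$ in $\mathcal H$ are the linking numbers of a lift of $a$ with the $C_i$. Their sum is zero, because $a$ is a preferred longitude. Hence $a=\epsilon(t-2+t^{-1})m$. The class of $u_0$ is fixed by $t$, so it vanishes.

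Compose $\Gamma_0\to\mathcal H\rtimes\langle n\rangle$ with the representation $m\mapsto U(y)$, $n\mapsto D(\theta)$. Then multiply by the homomorphism $\Gamma_0\to\{\pm1\}$ sending $m$ to $-1$ and $n$ to $1$, which is trivial on both longitudes.
\end{proof}

\subsection{A group that sees only the characteristics in $\mathcal S$}

Fix a set $\mathcal S$ as in Theorem~\ref{thm:main}(iii). If $\mathcal S$ is the set of prime divisors of an integer $N\ge1$, let $R_0=\Z/N\Z$. If it is the complement of this set, let $R_0=\Z[1/N]$. Define $R$ by adjoining to $R_0$ two elements $\theta$ and $\omega$, subject to
$$
(\theta^2-1)^2(\theta^4+4\theta^2+1)+\epsilon\,\theta^4=0,\qquad
\omega^{13}-\omega-1=0 .
$$
Both polynomials are monic. So $R$ is a finitely generated $R_0$-module, and it has a homomorphism to every algebraically closed field whose characteristic belongs to $\mathcal S$. The elements $\theta$, $t-1$, $\omega$ and $\omega^{12}-1$ are units of $R$, and
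\begin{equation}\label{e:theta}
-\epsilon\,(t-2+t^{-1})(t+4+t^{-1})=1 .
\end{equation}

Let $Q\subset SL_2(R)$ be the group generated by $U(R)$ and $U'(R)$. It contains all the diagonal matrices of $SL_2(R)$, and $U(R)$ and $U'(R)$ are conjugate in it. When $\mathcal S$ is empty, $R$ is the zero ring and $Q$ is trivial.

\begin{Lemma}\label{l:Q}
\begin{itemize}
\item[(i)] The group $Q$ is finitely generated, perfect, and normally generated by $D(\theta)$.
\item[(ii)] If $\kappa$ is a field and there is a non-trivial homomorphism $Q\to PGL_2(\kappa)$, then the characteristic of $\kappa$ belongs to $\mathcal S$.
\end{itemize}
\end{Lemma}

\begin{proof}
If $R_0=\Z/N\Z$, then $Q$ is finite. Otherwise it is generated by $D(N)$ and the matrices $U(y)$, $U'(y)$, with $y$ in a finite generating set of the $R_0$-module $R$. The rest of (i) follows from the identity $[D(\theta),U(y)]=U((t-1)y)$, since $t-1$ is a unit.

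For (ii) we may take $\kappa$ algebraically closed. The image $W$ of $U(R)$ is a non-trivial abelian group, normalised by the image $g$ of $D(\omega)$. Since $\omega^{12}-1$ is a unit, $[g^6,W]=W$. An abelian subgroup of $PGL_2(\kappa)$ is unipotent, or is contained in a torus, or is a Klein four-group. In the second case $g$ permutes the two fixed points of $W$, so $g^2$ centralises $W$. In the third case $g^6$ centralises $W$. Hence $W$ is unipotent.

Thus $W$ is isomorphic to a non-zero additive subgroup of $\kappa$, and it is a quotient of the additive group of $R$. If $R_0=\Z/N\Z$, then $NW=0$ and so $N=0$ in $\kappa$. If $R_0=\Z[1/N]$, then $NW=W$ and so $N\neq0$ in $\kappa$.
\end{proof}

Gonz\'alez-Acu\~na \cite{GA} and Johnson \cite{Johnson} proved that a finitely generated group which is normally generated by one element is a quotient of a knot group, and that a meridian can be sent to that element; see also \cite{JL}. After taking the connected sum of the knot with its reversed mirror image, the longitude is sent to the identity. So there is a knot $J$, with group $G_J$, meridian $n$ and longitude $\ell$, and an epimorphism
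$$
\psi:G_J\to Q,\qquad\psi(n)=D(\theta),\qquad\psi(\ell)=I .
$$

\begin{Lemma}\label{l:words}
There are finitely many elements $h_1,\dots,h_j\in\ker\psi$ with the following property. Suppose that a representation $G_J\to SL_2(\kappa)$ over some field and a point $\xi\in\mathbb P^1(\kappa)$ are such that $\xi$ is fixed by all the $h_i$, but not by $G_J$. Then the characteristic of $\kappa$ belongs to $\mathcal S$.
\end{Lemma}

\begin{proof}
The coordinate ring over $\Z$ of the scheme $\hom(G_J,SL_2)$ is Noetherian. So the ideal generated by the lower left entries of the elements of $\ker\psi$ is generated by those of finitely many elements $h_1,\dots,h_j$. For any representation over any field, a point fixed by the $h_i$ is then fixed by $\ker\psi$, as one sees by conjugating it to $[1:0]$.

Let $\xi$ be as in the statement. Being normal, $\ker\psi$ fixes every point in the $G_J$-orbit of $\xi$, and $Q$ acts transitively on this orbit. The orbit is not a single point. It does not consist of two points, because $Q$ is perfect. Thus $\ker\psi$ fixes at least three points, and acts trivially on $\mathbb P^1(\kappa)$. We obtain a non-trivial homomorphism $Q\to PGL_2(\kappa)$, and Lemma~\ref{l:Q}(ii) applies.
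\end{proof}

\subsection{The knot associated to $\mathcal S$}\label{ss:final}

Tie the knot $J$ in $V_0$, inside a small ball which is disjoint from $P_0\cup e_0$ and lies next to the endpoint of $e_0$. Call the resulting component $V$, and let $L=C\cup V$. Then
$$
\Gamma=\Gamma_0*_{\langle n\rangle}G_J,\qquad u=u_0\ell .
$$

In this paragraph we place the base point next to $\partial P_0$, on one side of $P_0$. The group $\Gamma_0$ is generated by $m$ and finitely many elements $g_i$ represented by loops that do not cross $P_0$. The elements $h_i$ of Lemma~\ref{l:words} are also represented by such loops. Realise all the $g_i$ and $h_i$ by disjoint embedded arcs in the complement of $L\cup P_0\cup e_0$, with their endpoints in a small disc of $P_0$ and approaching it from the side of the base point. Let $P$ be the Seifert surface obtained by tubing $P_0$ along these arcs. The image of $\pi_1(P)$ in $\Gamma$ is generated by the image of $\pi_1(P_0)$, the $g_i$ and the $h_i$. Consequently
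\begin{equation}\label{e:Delta}
\Delta=\langle\Gamma_0,\ \ell,\ h_1,\dots,h_j\rangle .
\end{equation}

Finally, use Theorem~\ref{thm:Myers} to replace $e_0$ by a homotopic arc $e$ in the exterior of $P\cup V$ for which $B$ is simple. From now on $K$, $M$ and $\Sigma$ are those associated to $(L,P,e)$. By Proposition~\ref{p:hyperbolic}, $K$ is hyperbolic and $\Sigma$ is essential.

\section{Bending}\label{s:bending}

In this section we construct the ideal points that detect $\Sigma$. They come from bending the representation $\psi$ along the meridian $n$.

\begin{Proposition}\label{p:detected}
Let $k$ be an algebraically closed field whose characteristic belongs to $\mathcal S$, and give $k(x)$ the $x$-adic valuation. There is a representation $\rho:\pi_1(M)\to SL_2(k(x))$ which splits along $\Sigma$ and satisfies $\rho(\gamma)=\rho(\mu^4)=I$. In particular $\Sigma$ is detected over $k$.
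\end{Proposition}

\begin{proof}
Choose a homomorphism $R\to k$. We keep the names $\theta$, $t$ and $\psi$ for the induced objects over $k$. Note that $t\neq1$.

We first define $\rho$ on $\pi_1(B_0)$, through its quotient $\Gamma$. On $\Gamma_0$ take the representation of Lemma~\ref{l:Whitehead} with $y=-(t+4+t^{-1})$. On $G_J$ take
$$
Z^{-1}\psi Z,\qquad\textrm{where } Z=\begin{pmatrix}x&0\\0&1\end{pmatrix}.
$$
The two definitions agree on $n$. By \eqref{e:theta}, and since $\psi(\ell)=I$, the restriction to $\Pi$ is given by
$$
\rho(a)=U(1),\quad\rho(m)=-U(-t-4-t^{-1}),\quad
\rho(n)=D(\theta),\quad\rho(u)=I .
$$

By \eqref{e:second} we have $b=a^{-1}m^{-1}um$, $s=m^{-1}n^{-1}$ and $s^{-1}r=am$. So $\rho(b)=U(-1)$, and conjugation by $\rho(s)$ takes $U(y)$ to $U(t^{-1}y)$. It follows that $\rho(z)=U(-1-t^{-1})$ and $\rho(\gamma)=I$. Writing $\lambda=(s^{-1}z^{-1}s)(am)z^{-1}$, we get
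$$
\rho(\lambda)=-U(t+1)\,U(-t-3-t^{-1})\,U(1+t^{-1})=-U(-1).
$$

We next extend $\rho$ over $A_0$. For $c\in k$ put
$$
\rho(\alpha)=U(1),\qquad\rho(\beta)=U(c)\,U'(1)\,U(-c).
$$
For $c=0$, multiplying out the words \eqref{e:words} gives $\rho(\gamma_H)=I$ and $\rho(\lambda_H)=-U(-1)$. Conjugation by $U(c)$ does not change these values. The relations \eqref{e:A0} are thus satisfied, and we obtain a representation of $\pi_1(M)$ for every $c$.

The matrix $\rho(q)$ is upper triangular with diagonal $(\theta^{-1},\theta)$. For $c=0$, the lower left entry of $\rho(q_H^{-1})=\rho(\beta\alpha^{-2})$ is $1$. Hence the trace of $\rho(\mu)$ is an affine function of $c$ with slope $\theta^{-1}-\theta\neq0$. We choose $c$ so that this trace vanishes. Then $\rho(\mu^4)=I$.

It remains to see that $\rho$ splits along $\Sigma$. The elements $\ell$ and $h_i$ belong to $\ker\psi$, so $\rho(\Delta)\subset SL_2(k)$ by \eqref{e:Delta}. As $\pi_1(A)$ is generated by $\pi_1(A_0)$ and $\pi_1(P)$, it is mapped into $SL_2(k)$ and fixes a vertex. Since $\rho(\Gamma_0)$ is upper triangular, $Z\rho(\Gamma)Z^{-1}$ is contained in $SL_2(k[x])$. Therefore $\pi_1(B)$ fixes a vertex too. Finally, there is an $h\in\pi_1(B_0)$ whose image in $\Gamma$ lies in $G_J$ and is sent by $\psi$ to $U(1)$. Then $\rho(h)=U(1/x)$ and
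$$\tr\rho(\beta h)=2+1/x ,$$
so $\pi_1(M)$ fixes no vertex. The last assertion follows from Lemma~\ref{l:criterion}.
\end{proof}

\section{Bounding the set of characteristics from above}\label{s:bound}

We now consider an arbitrary representation that splits along $\Sigma$. Subsection~\ref{ss:limit} applies to any knot of Section~\ref{s:knots}. The choices made in Section~\ref{s:choice} are used only in Subsection~\ref{ss:end}.

\subsection{The limiting representation}\label{ss:limit}

We shall twice use the following fact. Let $X$ be a $2\times2$ matrix over a commutative ring, with an invertible off-diagonal entry. Then $X$ has a cyclic vector, so every matrix commuting with $X$ is a linear combination of $I$ and $X$.

\begin{Proposition}\label{p:key}
Let $F$ be a discretely valued field with residue field $\kappa$, and suppose that $\rho:\pi_1(M)\to SL_2(F)$ splits along $\Sigma$. Then there are a representation $\bar\rho:\Gamma\to SL_2(\kappa)$ and a point $\xi\in\mathbb P^1(\kappa)$ which is fixed by $\Delta$ but not by $\Gamma$.
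\end{Proposition}

\begin{proof}
Choose a vertex $v$ fixed by $\pi_1(A)$ and a vertex $w$ fixed by $\pi_1(B)$, at minimal distance $d\ge1$ from each other. In a suitable basis, the vertices of the segment $[v,w]$ are the classes $v_i$ of the lattices $O\oplus\varpi^iO$, with $v_0=v$ and $v_d=w$. Then $\rho(\pi_1(A))\subset SL_2(O)$. An element of $SL_2(O)$ fixes $v_i$ if and only if it is upper triangular modulo $\varpi^i$. In particular $\rho(\pi_1(\Sigma))$ is upper triangular modulo $\varpi^d$. This applies to $a$, $\gamma$, $q$ and $\pi_1(P)$.

\medskip\noindent\emph{Step 1: $\rho(\gamma)$ is scalar modulo $\varpi^d$.}
By minimality, $\pi_1(A)$ does not fix $v_1$. So \eqref{e:generation} shows that the lower left entry of $\rho(\mu)$ is a unit. Since $\gamma$ commutes with $\mu$, we have $\rho(\gamma)=c_0I+c_1\rho(\mu)$ with $c_0,c_1\in O$. Comparing lower left entries gives $c_1\equiv0$ modulo $\varpi^d$.

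\medskip\noindent\emph{Step 2: $\rho(a)\equiv U(y)$ modulo $\varpi^d$, with $y$ a unit.}
As $a$ is a product of commutators in $\pi_1(P)$, it has this form for some $y\in O$. Suppose that $y$ is not a unit, and compute modulo $\varpi$. Then $\rho(\alpha)=\rho(a)\equiv I$. By \eqref{e:words}, \eqref{e:A0} and Step~1, $\rho(\beta)\equiv\rho(\gamma)\equiv\pm I$. Hence $\rho(q_H)\equiv\pm I$, and $\rho(\mu)\equiv\pm\rho(q)$ is upper triangular. This contradicts what we saw in Step~1.

\medskip\noindent\emph{Step 3: $\pi_1(B_0)$ fixes $w$.}
By Step~1 and \eqref{e:relation}, $\rho(\lambda)$ commutes with $\rho(a)$ modulo $\varpi^d$. By Step~2 it is, modulo $\varpi^d$, a linear combination of $I$ and $U(y)$. So it is upper triangular with equal diagonal entries. It follows that all of $\Pi=\langle a,\gamma,\lambda,q\rangle$ is upper triangular modulo $\varpi^d$, and hence fixes $w$. The claim follows, since $\Pi$ and $\pi_1(B)$ generate $\pi_1(B_0)$.

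\medskip
Let $\bar\rho:\pi_1(B_0)\to SL_2(\kappa)$ be the reduction of $\rho$ at $w$. It describes the action on the set $\mathbb P^1(\kappa)$ of neighbours of $w$. Let $\xi$ be the point corresponding to $v_{d-1}$. It is fixed by $\Pi$ and by $\pi_1(P)$, as these groups fix $[v,w]$. By minimality it is not fixed by $\pi_1(B)$.

\medskip\noindent\emph{Step 4: $\bar\rho(\delta)=I$.}
Taking the upper left entry of $\rho$ modulo $\varpi$ defines a homomorphism $\Pi\to\kappa^*$. By Steps 1 to 3 its values on $\gamma$, $a$ and $\lambda$ are $\pm1$. By \eqref{e:homology} so is its value on $m$.

Passing to the basis of the lattice $O\oplus\varpi^dO$ changes a matrix by
$$
\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}\longmapsto
\begin{pmatrix}x_{11}&\varpi^dx_{12}\\\varpi^{-d}x_{21}&x_{22}\end{pmatrix}.
$$
Thus $\bar\rho(a)$ and $\bar\rho(m)$ are both of the form $\pm U'(\ast)$. They commute, and so $\bar\rho$ kills $\delta=[m,a]$.

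\medskip
We conclude that $\bar\rho$ factors through $\Gamma$, and $(\bar\rho,\xi)$ is the required pair.
\end{proof}

\subsection{End of the proof}\label{ss:end}

We can now prove a more precise form of the existence statement in Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:precise}
Let $K$ and $\Sigma$ be the hyperbolic knot and the essential surface associated to $\mathcal S$ in Subsection~\ref{ss:final}. If a representation of $\pi_1(M)$ over a discretely valued field splits along $\Sigma$, then the characteristic of the residue field belongs to $\mathcal S$. Moreover $\Ch(\Sigma)=\mathcal S$.
\end{Theorem}

\begin{proof}
Let $(\bar\rho,\xi)$ be given by Proposition~\ref{p:key}. By \eqref{e:Delta}, the point $\xi$ is fixed by $\Gamma_0$ and by the $h_i$. It is not fixed by $G_J$, since $\Gamma_0$ and $G_J$ generate $\Gamma$. The first assertion follows from Lemma~\ref{l:words}.

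In Lemma~\ref{l:criterion} the residue field is $k$, so $\Ch(\Sigma)\subset\mathcal S$. The opposite inclusion is Proposition~\ref{p:detected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (ii) implies (i). Proposition~\ref{p:constraint} shows that (i) implies (iii), and Theorem~\ref{thm:precise} that (iii) implies (ii).
\end{proof}

\section{Closed manifolds and further comments}\label{s:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $M$ and $\Sigma$ be as in Theorem~\ref{thm:precise}. The elements $\mu$ and $\gamma$ form a basis of the peripheral subgroup. For $i$ odd, let $M_i$ be the Dehn filling of $M$ along $\mu^4\gamma^i$. It is hyperbolic for all but finitely many $i$ \cite{Thurston}.

By \cite[Theorem 2.4.3]{CGLS}, a closed essential surface which is joined by an annulus to a slope of $\partial M$ remains incompressible in every filling at distance greater than one from that slope. Here $\Sigma$ is joined to the slope $\gamma$ and the distance is $4$. So $\Sigma$ is essential in $M_i$.

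A representation of $\pi_1(M_i)$ that splits along $\Sigma$ pulls back to a representation of $\pi_1(M)$ that does. Conversely, the representations of Proposition~\ref{p:detected} factor through $\pi_1(M_i)$. By Lemma~\ref{l:criterion} and Theorem~\ref{thm:precise}, we have $\Ch(\Sigma)=\mathcal S$ in $M_i$ as well.
\end{proof}

Essential surfaces can also be obtained from algebraic non-integral representations, by using the $p$-adic valuations of a number field \cite{SZ,CKT}. Theorem~\ref{thm:precise} allows any discrete valuation, so it covers this case too. Taking $\mathcal S$ empty gives:

\begin{Corollary}
There is a hyperbolic knot whose exterior contains a closed connected essential surface which is not dual to the action of any $SL_2$-representation, over any discretely valued field of any characteristic.
\end{Corollary}

\begin{Remark}
Our results concern the surface $\Sigma$ and its parallel copies. The same exterior may contain other closed surfaces that are detected in characteristics outside $\mathcal S$, including disconnected ones that have $\Sigma$ as a component.
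\end{Remark}

The corresponding problem for boundary slopes is not settled here. To produce a slope that is strongly detected only in characteristic $p$, one has to exclude in characteristic $0$ all the surfaces with that slope at once, whereas Proposition~\ref{p:key} deals with one surface at a time. We do not know whether such a slope exists for a knot in $S^3$.

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BH} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{CKT} A.~Casella, C.~Katerba and S.~Tillmann. Ideal points of character varieties, algebraic non-integral representations, and undetected closed essential surfaces in 3-manifolds. arXiv:1808.02535.

\bibitem{CGLS} M.~Culler, C.~McA. Gordon, J.~Luecke and P.~B. Shalen. Dehn surgery on knots. \emph{Ann. of Math.} 125 (1987), 237--300.

\bibitem{CS} M.~Culler and P.~B. Shalen. Varieties of group representations and splittings of 3-manifolds. \emph{Ann. of Math.} 117 (1983), 109--146.

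\bibitem{FKN} S.~Friedl, T.~Kitayama and M.~Nagel. Representation varieties detect essential surfaces. \emph{Math. Res. Lett.} 25 (2018), 803--817.

\bibitem{GMT} G.~S. Garden, B.~Martin and S.~Tillmann. Essential tori in 3-manifolds not detected in any characteristic. arXiv:2411.15680.

\bibitem{GT} G.~S. Garden and S.~Tillmann. An invitation to Culler-Shalen theory in arbitrary characteristic. arXiv:2411.06859.

\bibitem{GA} F.~Gonz\'alez-Acu\~na. Homomorphs of knot groups. \emph{Ann. of Math.} 102 (1975), 373--377.

\bibitem{Johnson} D.~Johnson. Homomorphs of knot groups. \emph{Proc. Amer. Math. Soc.} 78 (1980), 135--138.

\bibitem{JL} D.~Johnson and C.~Livingston. Peripherally specified homomorphs of knot groups. \emph{Trans. Amer. Math. Soc.} 311 (1989), 135--146.

\bibitem{KY} S.~Kojima and M.~Yamasaki. Some new invariants of links. \emph{Invent. Math.} 54 (1979), 213--228.

\bibitem{Myers} R.~Myers. Excellent 1-manifolds in compact 3-manifolds. \emph{Topology Appl.} 49 (1993), 115--127.

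\bibitem{PP1} L.~Paoluzzi and J.~Porti. Non-standard components of the character variety for a family of Montesinos knots. arXiv:1111.0933.

\bibitem{PP2} L.~Paoluzzi and J.~Porti. Invariant character varieties of hyperbolic knots with symmetries. arXiv:1505.01055.

\bibitem{PP3} L.~Paoluzzi and J.~Porti. Examples of character varieties in characteristic $p$ and ramification. arXiv:1905.07196.

\bibitem{Robinson} A.~Robinson. \emph{Complete theories}. North-Holland, 1956.

\bibitem{SZ} S.~Schanuel and X.~Zhang. Detection of essential surfaces in 3-manifolds with $SL_2$-trees. \emph{Math. Ann.} 320 (2001), 149--165.

\bibitem{Serre} J.-P. Serre. \emph{Trees}. Springer, 1980.

\bibitem{Thurston} W.~P. Thurston. Three-dimensional manifolds, Kleinian groups and hyperbolic geometry. \emph{Bull. Amer. Math. Soc.} 6 (1982), 357--381.

\bibitem{Tillmann} S.~Tillmann. Character varieties of mutative 3-manifolds. \emph{Algebr. Geom. Topol.} 4 (2004), 133--149.

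\end{thebibliography}
\end{footnotesize}

\end{document}
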